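# A short proof of the length formula for curves on Heegaard surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Feller, Sisto and Viaggi proved that a pared acylindrical curve on a Heegaard surface with large projection coefficients is a geodesic in a hyperbolic metric, and computed its length up to a uniform factor. We give a short proof of their full theorem. We estimate the cusp shape of the drilled manifold directly, using Ptolemy's inequality and area counts. The proof needs no model manifolds, geometric limits or controlled homotopies.

## 1. Introduction

Let $M=H^-\cup_\Sigma H^+$ be a Heegaard splitting of genus $g\ge2$ of a closed orientable 3-manifold. Let $\mathcal D^\pm$ be the sets of *disk curves*, the essential simple closed curves on $\Sigma$ that bound disks in $H^\pm$. Let $\gamma\subset\Sigma$ be an essential simple closed curve with annular neighbourhood $A$. The surface $F=\Sigma\setminus\operatorname{int}A$, which may be disconnected, has two boundary circles $p_0,p_1$.

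We assume throughout that $(H^\pm,\gamma)$ are pared acylindrical. We use only the following two conditions, for $H=H^\pm$.

* **(P1)** Each component of $F$ is $\pi_1$-injective in $H$.
* **(P2)** Every $\pi_1$-injective map of an annulus into $H$ with boundary in $F$ can be homotoped into $\Sigma$, keeping its boundary in $F$.

Both are part of the definition in [FSV2]. The wording in [FSV1] asks instead of (P1) that $\gamma$ be $\pi_1$-injective. With (P2) this implies (P1): for $k\neq1$ in the kernel and large $j$, the loops $\gamma$ and $\gamma k^j$ would be homotopic in $H$ but not in $\Sigma$.

Write $d_W$ for subsurface projection distance [MM]. Fix a threshold $K$, sufficiently large in terms of $g$, and let $\{\{x\}\}_K$ be $x$ if $x>K$ and $0$ otherwise. Put
$$
S_\gamma=1+\sum_W\{\{d_W(\mathcal D^-,\mathcal D^+)\}\}_K,\qquad d_\gamma=d_A(\mathcal D^-,\mathcal D^+),
$$
where $W$ runs over the essential non-annular subsurfaces with $\gamma\subset\partial W$. The distance between two sets may be read as the diameter of their union or as their least distance. The proof covers both.

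**Theorem A** (Feller–Sisto–Viaggi [FSV1]). *There are $R,c>0$, depending only on $g$ and the fixed threshold, with the following property. If $S_\gamma\ge R$ or $d_\gamma\ge R$, then $M$ has a hyperbolic metric in which $\gamma$ is a geodesic, and*
$$
\frac1c\,\frac{S_\gamma}{S_\gamma^2+d_\gamma^2}\le \ell_M(\gamma)\le c\,\frac{S_\gamma}{S_\gamma^2+d_\gamma^2}.
$$

### Previous work

The only proof of Theorem A that I know is the original one. It uses the bilipschitz model theorem of Minsky and Brock–Canary–Minsky, a projection theorem of Brock–Bromberg–Canary–Minsky, tameness, the covering theorem, and uniform injectivity and efficiency of pleated surfaces. It also uses Minsky's good homotopies, along specially constructed paths in the pants graph.

More elementary arguments were known for related statements. Doubles of a handlebody reglued by a power of a Dehn twist are treated in [FSV2]. Futer and Schleimer [FS] compare cusp area with arc distance in fibred manifolds. Viaggi [Vi] proves an effective upper bound on length from one non-annular projection in $\Sigma\times\mathbb R$.

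### What is new

We give a new proof of Theorem A, by way of a cusp estimate that is polynomial in the genus.

For $i=0,1$, let $\mathcal A_i$ be the graph whose vertices are the isotopy classes of oriented essential simple arcs in $F$ that start at $p_i$. Two vertices are adjacent if they have disjoint representatives. Let $\sigma_i$ be the diameter in $\mathcal A_i$ of the set of such arcs cut from curves in $\mathcal D^-\cup\mathcal D^+$, and put $\sigma=1+\sigma_0+\sigma_1$.

**Theorem B.** *The manifold $M\setminus\gamma$ is hyperbolic of finite volume. Let $\lambda,\mu\in\mathbb C$ be the cusp translations of the longitude determined by $\Sigma$ and of the meridian, and put $\omega=\mu/\lambda$. There is an absolute constant $C$ such that, for all $\eta^\pm\in\mathcal D^\pm$,*
$$
\frac{\sigma}{Cg^{14}}\le|\operatorname{Im}\omega|\le Cg\,\sigma,
\qquad
\bigl|\,|\operatorname{Re}\omega|-d_A(\eta^-,\eta^+)\bigr|\le Cg\,\sigma .
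$$

Both upper bounds come from one Lipschitz function on $\mathcal A_i$ (§5). For the lower bound (§6), we show that the geometrically short arcs contain a path joining the two disk sets, up to bounded error. Each arc on this path uses a definite amount of cusp area.

### Quoted results

Besides standard facts about surfaces and 3-manifolds, we use three theorems.

**(I) Thurston's hyperbolization** (see [Ka]). Let $N$ be a compact orientable irreducible 3-manifold with incompressible torus boundary. If $\pi_1N$ is not virtually abelian and all its $\mathbb Z^2$ subgroups are peripheral, then $\operatorname{int}N$ is hyperbolic of finite volume.

**(II) Universal Dehn filling** ([HK], [FPS, Corollary 6.13]). Let $M\setminus\gamma$ be hyperbolic of finite volume, with cusp torus $T$, and let $L=|\mu|/\sqrt{\operatorname{Area}T}$. If $L\ge7.823$, then $M$ has a hyperbolic metric in which $\gamma$ is a geodesic, and
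$$
\frac{2\pi}{L^2+16.17}<\ell_M(\gamma)<\frac{2\pi}{L^2-28.78}.
$$

**(III) The distance formula for arc graphs** ([MS]; see also [Vo, Appendix A]). Let $Y$ be a compact connected orientable surface of positive genus, with a boundary circle $p$. Let $d$ be distance in the graph of essential simple arcs with both ends on $p$. For every sufficiently large $K$,
$$
1+d(\alpha,\beta)\asymp1+\sum_W\{\{d_W(\alpha,\beta)\}\}_K .
$$
The sum is over essential non-annular $W\subseteq Y$ with $p\subset\partial W$. Here $\asymp$ means equality up to a factor depending only on the surface and $K$.

The original proof also uses (I), (II) and a distance formula, that of the pants graph. We use (III) only in §7, to rewrite $\sigma$ as $S_\gamma$.

### Credits

Drilling and refilling is the strategy of [FSV1]. So is the use of the area of a minimal disk, which follows Thurston and Minsky [Mi]. Counting short arcs along a sweepout is the idea of [FS]; lambda lengths make it brief. Viaggi [Vi] earlier replaced uniform injectivity by an effective recurrence argument in his setting. Further credits appear where they are used.

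All $O(\cdot)$ constants below are absolute.

## 2. Walls

Fix a hyperbolic metric on $\Sigma$ in which $\gamma$ is a geodesic of length $1$, and take all curves on $\Sigma$ to be geodesic.

The exterior of $\gamma$ is $N=H^-\cup_FH^+$. Its boundary consists of two copies of $A$, and the meridian is the union of the two copies of a spanning arc of $A$. Put $\Gamma=\pi_1N$.

By (P1), the universal cover $\widetilde N$ is made of copies of $\widetilde H^\pm$, called *chambers*. They are glued in the pattern of a tree along universal covers of components of $F$, called *walls*. The boundary of a chamber consists of walls and *strips*, the lifts of $A$. Since the components of $F$ are hyperbolic, a nontrivial element of $\Gamma$ preserves at most one boundary line of a given wall.

**Lemma 1.**

1. *If $P\ne P'$ are walls, then $J=\operatorname{Stab}P\cap\operatorname{Stab}P'$ preserves a boundary line of $P$.*
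2. *Each strip joins two distinct walls. A component of $\partial\widetilde N$ meets each wall in at most one line and each chamber in at most one strip. At most one component meets both of two given distinct walls.*
3. *The interior of $N$ is hyperbolic of finite volume.*

*Proof.* (1) The group $J$ fixes the segment from $P$ to $P'$ in the tree, so we may assume that $P$ and $P'$ bound a common chamber.

An element $h\ne1$ of $J$, together with a path from $P$ to $P'$, defines an annulus as in (P2). Push it into $\Sigma$ and lift to $\widetilde\Sigma=\mathbb H^2$. We obtain an element of $\pi_1\Sigma$, mapping to $h$, that preserves two complementary regions of the lifts of $\gamma$, one over $P$ and one over $P'$. Their closures are convex, so both contain its axis. The axis is therefore a lift of $\gamma$, and
$$
P\text{ and }P'\text{ are joined by an }h\text{-invariant strip.}\tag{$*$}
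$$
Thus $J$ consists of peripheral elements of $\operatorname{Stab}P$. A Fuchsian group whose nontrivial elements are all parabolic is cyclic, which gives (1).

(2) The stabilizer of a strip is infinite cyclic and preserves both of its boundary lines. So no strip joins a wall to itself. By (1), no two strips join the same two walls.

A component of $\partial\widetilde N$ is a chain of strips, with consecutive strips on opposite sides of a wall. It therefore follows a bi-infinite path in the tree without backtracking. If two components met the same two walls, their paths would share two consecutive walls, which would then be joined by two strips.

(3) The manifold $N$ is irreducible, being a union of handlebodies along an incompressible surface. Its boundary is incompressible by (2), and $\Gamma$ contains a nonabelian free group.

Let $Z\cong\mathbb Z^2$ be a subgroup. Chamber stabilizers are free, so $Z$ fixes no vertex of the tree. Hence it acts by translations on a line, and some $h\ne1$ in $Z$ fixes this line pointwise. By $(*)$, consecutive walls on the line are joined by $h$-invariant strips. Since $h$ preserves only one boundary line of each wall, these strips form a component of $\partial\widetilde N$. By (2), it is the only component following this line, so $Z$ preserves it. Now apply (I). ∎

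Identify the components of $\partial\widetilde N$ with the set $V\subset\partial\mathbb H^3$ of parabolic fixed points. By Lemma 1, the boundary lines of a wall give distinct points of $V$, its *vertices*, and two distinct walls share at most one vertex.

The vertices of a wall are cyclically ordered. An *arc* of a wall is a pair $uv$ of its vertices. Two arcs *cross* if they lie in the same wall and their endpoints alternate. An arc is *simple* if it crosses none of its $\Gamma$-translates.

Orbits of simple arcs are the isotopy classes of essential simple arcs in $F$. The intersection number $\iota(\alpha,\beta)$ counts the translates of $\beta$ that cross $\alpha$. We have
$$
d_{\mathcal A_i}(\alpha,\beta)\le\iota(\alpha,\beta)+1.\tag{1}
$$
Indeed, follow $\beta$ until it first meets $\alpha$, and then follow $\alpha$ back to its start. The resulting essential arc can be made disjoint from $\alpha$ and meets $\beta$ fewer times.

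**Lemma 2.** *Let $e,e'$ be simple arcs and $Q,Q'$ walls, where $e$ does not lie in $Q$. There are at most two $h\in\Gamma$ such that $he'$ crosses $e$ and $hQ'=Q$.*

*Proof.* Let $P$ be the wall of $e$. These elements lie in one coset $Jh_0$, where $J=\operatorname{Stab}P\cap\operatorname{Stab}Q$. By Lemma 1(1), a finite-area metric on $\operatorname{int}F$ identifies the interior of $P$ with the upper half-plane so that $J\subset\langle z\mapsto z+1\rangle\subset\operatorname{Stab}P$. A simple arc is then vertical or has endpoints at most $1$ apart. So at most two integer translates of $h_0e'$ cross $e$. ∎

## 3. Disk curves

Fix $H=H^\pm$ and a chamber $\widetilde H$. A disk curve lifts to a closed geodesic in $\partial\widetilde H$. The lifts of $\gamma$ cut it into *sides*, each of which determines an arc of a wall.

Part (1) of the next lemma is the classical exchange argument (compare [MY]). Part (2) is a variant of a theorem of Li [Li] and Masur–Schleimer [MS], and uses Li's idea of comparing with a minimal disk.

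**Lemma 3.**

1. *Some disk curve $\delta$ of $H$ has a lift $\tilde\delta$ with $n\ge3$ sides, which lie in $n$ distinct walls.*
2. *The arcs starting at $p_i$ of all disk curves of $H$ have diameter at most $100$ in $\mathcal A_i$.*

*Proof.* The surface $\partial\widetilde H$ is homotopy equivalent to the graph whose vertices are its walls and whose edges are its strips. Let $n$ be the length of a shortest cycle in this graph. By Lemma 1(2), $n\ge3$.

The *weight* of a path is its number of crossings with lifts of $\gamma$. When counting, we move $\gamma$ slightly off any intersection points under consideration. A noncontractible loop has weight at least $n$, and if equality holds it visits $n$ distinct walls. Two distinct geodesic paths with the same endpoints always form a noncontractible loop.

(1) Let $\tilde\delta$ be a shortest closed geodesic of weight $n$. It is simple, since it visits distinct walls. Suppose it crosses a translate. Both curves are null-homotopic in $\widetilde H$, so they cross an even number of times.

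Exchange subarcs between two crossing points. This gives two noncontractible loops of total weight $2n$, so each has weight $n$. Tightening them reduces their total length, which contradicts the choice of $\tilde\delta$.

As $\pi_1H$ is torsion-free, $\tilde\delta$ therefore projects homeomorphically to a simple geodesic $\delta$. By Dehn's lemma, $\delta$ is a disk curve.

(2) Let $\eta\ne\delta$ be a disk curve with lift $\tilde\eta$, and choose transverse disks bounded by $\eta$ and $\delta$. Their intersection arcs pair off the points where $\tilde\eta$ meets lifts of $\delta$. Partners lie on the same lift of $\delta$, and no two pairs alternate on $\tilde\eta$.

Call a subarc of $\tilde\eta$ between partners a *wave*. A wave of weight $k$ forms two noncontractible loops with that lift of $\delta$. Thus $2k+n\ge2n$, that is, $k\ge n/2>1$.

Take an innermost wave among those of weight at least $3$, or take all of $\tilde\eta$ if there is none. It contains two consecutive whole sides. One of them, $e$, has an end over $p_i$. Every point where $e$ meets a lift of $\delta$ is then an endpoint of a wave of weight $2$.

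If there is such a point, then $n\le4$. Moreover, the lift of $\delta$ through it visits a wall $Q$ that lies two steps before or after $e$ along $\tilde\eta$. This is not the wall of $e$, because the graph has no double edges.

Apply Lemma 2 to the two choices of $Q$, the $n$ sides $e'$ of $\tilde\delta$, and the $n-1$ other walls $Q'$ of $\tilde\delta$. It shows that $e$ crosses at most $4n(n-1)\le48$ lifts of arcs of $\delta$. By (1), each arc of $\eta$ in $\mathcal A_i$ is within distance $50$ of each arc of $\delta$ in $\mathcal A_i$. ∎

## 4. Lambda lengths

Let $B_v$, for $v\in V$, be the horoballs covering the maximal cusp. The *lambda length* of a pair $u\ne v$ is
$$
[uv]=e^{d(B_u,B_v)/2}\ge1 .
$$
Work in upper half-space with $\infty\in V$ and with $\partial B_\infty$ at height $1$. Then $\operatorname{Stab}\infty$ is the lattice of translations $\langle\lambda,\mu\rangle$, and the cusp torus is $T=\mathbb C/\langle\lambda,\mu\rangle$.

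Horoballs of diameters $D,D'$ based at $u,v$ are at distance $\log(|u-v|^2/DD')$. Hence
$$
|u-v|=\frac{[uv]}{[u\infty]\,[v\infty]}.\tag{2}
$$
Taking $u$ with $[u\infty]=1$ shows that every nonzero lattice vector has length at least $1$. By (2), the triangle inequality in $\mathbb C$ becomes *Ptolemy's inequality*
$$
[uv][xy]\le[ux][vy]+[uy][vx].\tag{3}
$$

Fix a strip over $A\subset\partial H^+$ in the boundary component $\infty$. Let $P_0,P_1$ be the walls adjacent to it along lines over $p_0,p_1$. The vertices of $\mathcal A_i$ are exactly the simple arcs $\infty x$ of $P_i$, modulo $x\mapsto x+\lambda$.

A *decorated structure* $X$ is a complete finite-area hyperbolic metric on $\operatorname{int}F$, with a horocycle, not necessarily embedded, around each puncture. Its area is
$$
a=4\pi(g-1).
$$
It makes each wall a hyperbolic plane with a horodisk at each vertex. Signed distances between horodisks define lambda lengths $[uv]_X$ for all arcs. Formula (2) holds in each such plane, and (3) is an equality there when $uv$ crosses $xy$.

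The lambda lengths of the edges of an ideal triangulation $\Delta$ can be prescribed freely, and they determine $X$ continuously [Pe]. Let $X_\Delta$ be the structure with $[e]_X=[e]$ for every edge $e$ of $\Delta$.

More generally, call $X$ *admissible* if there is a decomposition of $F$ into ideal triangles and quadrilaterals such that $[e]_X=[e]$ for all edges and $[e]_X\ge[e]$ for all diagonals.

**Lemma 4.** *Let $X$ be admissible.*

1. *Every arc satisfies $[uv]_X\ge[uv]$.*
2. *Let $w_i$ be the length of the horocycle around $p_i$. If $\infty x_0,\dots,\infty x_k$ are consecutive edges in $P_i$ with $x_k=x_0+\lambda$, then*
$$
1\le|\lambda|\le\sum_j|x_j-x_{j-1}|\le w_i\le a .
$$
3. *Call an arc starting at $p_i$* shortest *if it minimizes $[\,\cdot\,]_X$ among all such arcs. Shortest arcs exist, are simple and pairwise disjoint, and satisfy $[\tau]\le[\tau]_X\le a$.*

*Proof.* (1) Induct on the number of edges that $uv$ crosses. If it crosses none, it is an edge or a diagonal. If it crosses an edge $xy$, then $ux,uy,vx,vy$ each cross fewer edges. By induction and (3),
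$$
[uv]_X[xy]=[ux]_X[vy]_X+[uy]_X[vx]_X\ge[uv][xy].
$$

(2) By part (1), the horodisks have disjoint interiors. So the cusp at $p_i$ embeds, and its area $w_i$ is at most $a$. By formula (2), the horocyclic segment between consecutive edges has length
$$
\frac{[x_{j-1}x_j]_X}{[x_{j-1}\infty][x_j\infty]}\ge|x_j-x_{j-1}|.
$$

(3) The minimum $s$ is attained, because modulo $\lambda$ only finitely many of the disjoint horodisks in $P_i$ exceed any given diameter. The horodisks over $p_i$ keep disjoint interiors when enlarged by a distance $\log s$. Thus $sw_i\le a$, and so $s\le a$.

If two shortest arcs $uv$ and $xy$, starting at $u$ and $x$, crossed, then $s^2=[uv]_X[xy]_X>[uy]_X[xv]_X\ge s^2$. This is impossible. ∎

## 5. The upper bounds in Theorem B

**Locating the meridian.** In $\widetilde\Sigma=\mathbb H^2$, take a lift $\tilde\gamma$ of $\gamma$, and the two adjacent lifts $R_0,R_1$ of components of $F$. Lift the inclusions $\Sigma=\partial H^\pm\subset N$ to maps $j^\pm:\widetilde\Sigma\to\widetilde N$. Choose them so that $j^+$ sends $\tilde\gamma$ into our fixed strip and $R_i$ to $P_i$, and so that $j^-=j^+$ on $R_1$.

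The two images of a spanning arc from $R_0$ to $R_1$ form a lift of the meridian. So, for a suitable choice of the sign of $\mu$,
$$
j^-=\mu\circ j^+\quad\text{on }R_0.\tag{4}
$$

**A Lipschitz function.** Identify $R_i$ with $P_i$ by $j^+$. Each vertex $x\ne\infty$ of $P_i$ corresponds to a lift $\gamma_x$ of $\gamma$, which projects orthogonally to an open interval $I_x\subset\tilde\gamma=\mathbb R$. For fixed $i$, these intervals are disjoint and ordered like the vertices. Orient $\tilde\gamma$ so that $I_{x+\lambda}=I_x+1$. In particular, each $I_x$ has length at most $1$.

Let $t(x)$ be the midpoint of $I_x$, and put
$$
\varphi(x)=x-\lambda\,t(x)\in\mathbb C .
$$
This is invariant under $x\mapsto x+\lambda$, so it defines a function on the vertices of $\mathcal A_i$.

This function is $2a$-Lipschitz. Indeed, two adjacent vertices are edges of one triangulation $\Delta$. Lift them to $\infty x$ and $\infty x'$, with $x'$ between $x$ and $x+\lambda$ in the order of vertices. Then $|t(x)-t(x')|\le1$, and Lemma 4(2) for $X_\Delta$ gives $|x-x'|\le a$ and $|\lambda|\le a$.

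**Short corners.** Let $\eta^\pm\in\mathcal D^\pm$. A lift of $\eta^\pm$ that crosses $\tilde\gamma$ crosses three consecutive lines $\gamma_{x^\pm},\tilde\gamma,\gamma_{y^\pm}$, where $x^\pm$ is a vertex of $P_0$ and $y^\pm$ is a vertex of $P_1$. We claim that the lifts can be chosen so that
$$
|x^+-y^+|\le2,\qquad|x^-+\mu-y^-|\le2.\tag{5}
$$
This is the farthest-horoball argument of [FSV2, Lemma 3.1], which draws on Adams [Ad].

A closed lift of $\eta^\pm$ to the boundary of a chamber crosses a cyclic sequence of strips. These give points $v_1,\dots,v_k\in V$, with consecutive points distinct. Choose $u\in V$ different from all of them, and choose $l$ to maximize $[uv_l]$.

Translate by $\Gamma$ so that the $l$-th strip contains $j^\pm(\tilde\gamma)$. Then $v_l=\infty$, and (2) shows that both $v_{l-1}$ and $v_{l+1}$ are within distance $1$ of $u$. These two points are $x^+,y^+$ in the case of $\eta^+$. By (4), they are $x^-+\mu,y^-$ in the case of $\eta^-$. This proves (5).

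**Conclusion.** Put
$$
\theta=\bigl(t(y^-)-t(x^-)\bigr)-\bigl(t(y^+)-t(x^+)\bigr)\in\mathbb R .
$$
The ideal endpoints of the chosen lift of $\eta^\pm$ project into $I_{x^\pm}$ and $I_{y^\pm}$. So its image in the annular cover winds $t(y^\pm)-t(x^\pm)+O(1)$ times. Annular distance is the absolute difference of winding numbers, up to $O(1)$. Hence
$$
d_A(\eta^-,\eta^+)=|\theta|+O(1).
$$
By (5), $\mu$ is within $4$ of
$$
(y^--x^-)-(y^+-x^+)=\lambda\theta+\bigl(\varphi(y^-)-\varphi(y^+)\bigr)-\bigl(\varphi(x^-)-\varphi(x^+)\bigr).
$$
Since $|\lambda|\ge1$, we get
$$
|\omega-\theta|\le4+2a(\sigma_0+\sigma_1)\le2a\sigma .
$$
Taking real and imaginary parts gives both upper bounds in Theorem B.

## 6. The lower bound in Theorem B

Fix $i\in\{0,1\}$. Shortest arcs are understood to start at $p_i$.

**Lemma 5.** *Let $\Delta,\Delta'$ be ideal triangulations, and let $\tau,\tau'$ be shortest arcs for $X_\Delta,X_{\Delta'}$. Then $d_{\mathcal A_i}(\tau,\tau')\le2a^4\operatorname{Area}T$.*

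*Proof.* Let $\mathcal S$ be the set of vertices $e$ of $\mathcal A_i$ with $[e]\le a$. Distinct walls share at most one vertex, so distinct elements $\infty x$ of $\mathcal S$ give distinct points $x$ of $T$. By (2), the points $x\in V$ with $[x\infty]\le a$ are $a^{-2}$-separated in $\mathbb C$. Packing disks of radius $a^{-2}/2$ in $T$ gives
$$
|\mathcal S|\le2a^4\operatorname{Area}T .
$$
It now suffices to join $\tau$ to $\tau'$ by a path in $\mathcal S$. Any two ideal triangulations are related by flips [Ha], so we may assume that $\Delta'$ comes from $\Delta$ by replacing a diagonal $e$ by $e'$.

Keep the lambda lengths of the other edges fixed, and let $X_s$ have $[e]_{X_s}=s$. Ptolemy's equality gives $[e']_{X_s}=q/s$ for a constant $q$, and (3) gives $q\ge[e][e']$. As $s$ increases from $[e]$ to $q/[e']$, the structure $X_s$ therefore moves from $X_\Delta$ to $X_{\Delta'}$ through admissible structures.

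For each $\alpha\in\mathcal S$, the set of $s$ for which $\alpha$ is shortest is closed. By Lemma 4(3), these finitely many sets cover the interval, and arcs whose sets meet are equal or adjacent. Since the interval is connected, the required path exists. ∎

**Lemma 6.** *Let $\delta$ be as in Lemma 3(1), let $\Delta$ be an ideal triangulation containing all its arcs, and let $\tau$ be a shortest arc for $X=X_\Delta$. Then some arc $e$ of $\delta$ starting at $p_i$ has $\iota(e,\tau)=O(a^{12})$.*

*Proof.* Map each triangle of each wall isometrically to the ideal triangle of $\mathbb H^3$ with the same vertices. The lambda lengths agree, so these maps respect the decorations and match along edges. They define an equivariant map $f$ from the disjoint union of the walls to $\mathbb H^3$, which is $1$-Lipschitz on each wall.

*Step 1: a base point.* Lift $\tau$ to an arc of $P_i$ starting at $\infty$. View $P_i$ as the upper half-plane, with the horocycle around $\infty$ at height $1$. By Lemma 4(2), non-vertical edges have diameter at most $a$, so they stay below height $a$. The point of $\tau$ at height $a$ therefore lies in a triangle with vertex $\infty$, and $f$ sends it to a point $o\in\mathbb H^3$ at height $a$.

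The same bound on edges holds at the other end of $\tau$. The part of $\tau$ between its two horocycles has length at most $2\log a$. So every point where $\tau$ crosses an edge is mapped within $r=4\log a$ of $o$.

The horoballs have disjoint interiors and nonzero lattice vectors have length at least $1$, so the orbit $\Gamma o$ is $1/(2a)$-separated. Comparing volumes, there is $m=O(a^3e^{2r})=O(a^{11})$ such that
$$
\text{every ball of radius }r+2\text{ contains at most }m\text{ points of }\Gamma o.\tag{6}
$$

*Step 2: few walls come near $o$.* Call a wall $Q$ *near* if $f(Q)$ meets the closed ball $B(o,r+1)$. Each near wall contains a unit disk that is mapped into $B(o,r+2)$. By (6), the projections of these disks cover each point of $X$ at most $m$ times. Each disk has area greater than $1$, so there are at most $am$ near walls.

*Step 3: a spanning polygon.* Let $\tilde\delta$ have sides $e_1,\dots,e_n$, lying in distinct walls $Q_1,\dots,Q_n$. Their endpoints are $n$ distinct points of $V$, by Lemma 1(2). Span these points by a fan of $n-2$ ideal triangles in $\mathbb H^3$, and unfold the fan into $\mathbb H^2$. We obtain a convex ideal $n$-gon $\Pi$, of area $\pi(n-2)$, with a $1$-Lipschitz map $\Pi\to\mathbb H^3$. Identify its sides with the $e_j$, so that this map agrees with $f$ on them.

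Call two distinct sides *close* if their distance in $\Pi$ is at most $1$. The distances $d,d'$ between opposite sides of an ideal quadrilateral satisfy $\sinh(d/2)\sinh(d'/2)=1$. Hence two close pairs cannot alternate around $\partial\Pi$. It follows that there are at most $2n-3$ unordered close pairs.

*Step 4: counting crossings.* The sum $\sum_j\iota(e_j,\tau)$ counts the $h\in\Gamma$ for which $h\tau$ crosses some $e_j$. The crossing point $z_h\in\partial\Pi$ is mapped within $r$ of $ho$. There are two kinds of crossing.

* *The point $z_h$ is farther than $1$ from every other side.* Then $\Pi$ contains a half-disk of radius $1$ about $z_h$, of area greater than $\pi/2$. By (6), each point of $\Pi$ lies in at most $m$ of these half-disks. So there are at most $2mn$ such $h$.

* *The point $z_h\in e_j$ is within $1$ of a side $e_k$ with $k\ne j$.* Then $f(Q_k)$ comes within $r+1$ of $ho$, so $Q'=h^{-1}Q_k$ is a near wall. There are fewer than $4n$ choices of $(j,k)$ and at most $am$ choices of $Q'$. Since $Q_k\ne Q_j$, Lemma 2 allows at most two $h$ for each choice. So there are at most $8amn$ such $h$.

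Thus $\sum_j\iota(e_j,\tau)\le9amn$. The $n$ sides have $n$ ends over $p_i$ in total, so at least $n/2$ sides have such an end. One of these satisfies $\iota(e_j,\tau)\le18am=O(a^{12})$. ∎

Apply Lemma 6 to each of $H^\pm$, obtaining shortest arcs $\tau^\pm$. By (1) and Lemma 3(2), all arcs of $\mathcal D^\pm$ in $\mathcal A_i$ lie within $O(a^{12})$ of $\tau^\pm$. Lemma 5 now gives
$$
\sigma_i\le2a^4\operatorname{Area}T+O(a^{12}).
$$
An open disk of radius $1/2$ embeds in $T$, so
$$
\pi/4\le\operatorname{Area}T=|\lambda|^2|\operatorname{Im}\omega|\le a^2|\operatorname{Im}\omega| .
$$
Therefore $\sigma=O(a^{14}|\operatorname{Im}\omega|)$. This completes the proof of Theorem B. ∎

## 7. Proof of Theorem A

We first check that $\sigma\asymp S_\gamma$. Let $\mathcal Y_i$ be the set of essential non-annular subsurfaces of $F$ that have $p_i$ as a boundary circle. The sum defining $S_\gamma$ runs over $\mathcal Y_0\cup\mathcal Y_1$.

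Bounded changes to the terms of (III) are harmless, since that formula holds for all large thresholds. Explicitly, if $|x-y|\le b$ and $K\ge2b$, then $\{\{x\}\}_K\le2\{\{y\}\}_{K-b}$.

Formula (III) applies to $\mathcal A_i$, with the sum over $\mathcal Y_i$. To see this, forget orientations, and replace each arc $\alpha$ from $p_i$ to $p_{1-i}$ by the frontier of a neighbourhood of $\alpha\cup p_{1-i}$. This moves each arc to a disjoint arc with both ends on $p_i$, and it sends disjoint arcs to arcs that meet at most twice. Inequality (1) holds in both graphs. So this map is a quasi-isometry that changes projections by $O(1)$.

Every vertex of $\mathcal A_i$ meets every $W\in\mathcal Y_i$ essentially, so projection to $W$ is uniformly coarsely Lipschitz on $\mathcal A_i$. Fix arcs $\alpha^\pm\in\mathcal A_i$ of curves in $\mathcal D^\pm$. Lemma 3(2) gives, for all $W\in\mathcal Y_i$,
$$
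\sigma_i=d_{\mathcal A_i}(\alpha^-,\alpha^+)+O(1),\qquad
d_W(\mathcal D^-,\mathcal D^+)=d_W(\alpha^-,\alpha^+)+O(1).
$$
Applying (III) for $i=0,1$ and adding, we obtain $\sigma\asymp S_\gamma$.

Theorem B now gives $|\operatorname{Im}\omega|\asymp S_\gamma$ and $|\omega|\asymp S_\gamma+d_A(\eta^-,\eta^+)$ for every pair $\eta^\pm\in\mathcal D^\pm$. Under either convention, $d_\gamma$ lies, up to $O(1)$, between the minimum and twice the maximum of $d_A(\eta^-,\eta^+)$. Hence $|\omega|\asymp S_\gamma+d_\gamma$.

The normalized length of the meridian therefore satisfies
$$
L^2=\frac{|\omega|^2}{|\operatorname{Im}\omega|}\asymp\frac{(S_\gamma+d_\gamma)^2}{S_\gamma}\ge S_\gamma+d_\gamma .
$$
For $R$ large enough, either hypothesis of Theorem A forces $L\ge7.823$. By (II), $M$ has a hyperbolic metric in which $\gamma$ is a geodesic, and
$$
\ell_M(\gamma)\asymp L^{-2}\asymp\frac{S_\gamma}{S_\gamma^2+d_\gamma^2}.\qquad∎
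$$
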